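\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bvp}{\boldsymbol\varphi}
\newcommand{\bn}{\boldsymbol\nu}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\ee}{\mathbf e}
\newcommand{\kk}{\mathbf k}
\newcommand{\PP}{\mathbf P}
\newcommand{\UU}{\mathbf U}
\newcommand{\VV}{\mathbf V}
\newcommand{\WW}{\mathbf W}
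\newcommand{\ZZ}{\mathbf Z}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[STRICT SEPARATION AND THE MOBILITY MATRIX]{STRICT SEPARATION FOR MULTI-COMPONENT CONSERVED ALLEN-CAHN EQUATIONS: THE ROLE OF THE MOBILITY MATRIX}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the conserved Allen-Cahn system for $N$ species with a singular mixing entropy, in dimensions two and three. Grasselli and Poiatti proved uniqueness, regularization and instantaneous strict separation from the pure phases when the mobility is a multiple of the projector onto the tangent space of the Gibbs simplex and the entropy satisfies a growth condition. We remove the growth condition, and we prove uniqueness and regularization for every mobility matrix. We then show that, for the Boltzmann-Gibbs entropy, strict separation holds for every mobility matrix if and only if $N\le3$. For each $N\ge4$ there are mobilities arbitrarily close to the projector for which a strictly separated initial datum produces a solution that reaches the boundary of the simplex in finite time.
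\end{abstract}

\maketitle

\section{Introduction}

A mixture which is cooled below a critical temperature splits into regions where different species prevail. Diffuse interface models describe this process through a free energy in which a convex mixing entropy competes with a demixing term. The two classical mass-preserving evolutions are the Cahn-Hilliard equation and the conserved Allen-Cahn equation of Rubinstein and Sternberg \cite{RS}. The physically relevant entropy density is the Boltzmann-Gibbs one,
\begin{equation}\label{log}
\psi(s)=\theta s\ln s,\qquad \theta>0,
\end{equation}
whose derivative is singular at $0$. A central question is whether the concentrations stay uniformly away from $0$ for $t\ge\tau$, for each $\tau>0$. This is the \emph{instantaneous strict separation property}. When it holds, the singular potential can be treated as a smooth one.

For the Cahn-Hilliard equation this property is known in dimension two (see \cite{MZ,GGG,GalP}, and \cite{GGPS} for several species). For the binary conserved Allen-Cahn equation it was obtained in \cite{GGW} in dimension two, while \cite{GGP} treats separated data in dimension three. A similar question arises for liquid crystals with the Ball-Majumdar potential. There a maximum principle settles the isotropic case \cite{Wi}, and in the anisotropic case the size of the contact set has been estimated \cite{LX}.

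For $N\ge2$ species in a bounded smooth domain $\Omega\subset\R^d$, $d=2,3$, the vector of concentrations $\uu$ satisfies $u_i\ge0$ and $\sum_iu_i=1$. Its free energy is
\[
\mathcal E(\uu)=\int_\Omega\Big(\frac\gamma2|\nabla\uu|^2+\sum_{i=1}^N\psi(u_i)-\frac12\uu\cdot\mathbf A\uu\Big)dx,
\]
where $\gamma>0$ and $\mathbf A$ is a symmetric matrix with a positive eigenvalue. Let $\PP$ be the orthogonal projector of $\R^N$ onto $T\Sigma=\{\yy:\sum_iy_i=0\}$, set $\phi=\psi'$ and $\bphi(\uu)=(\phi(u_i))_{i=1}^N$, and denote spatial averages by a bar. The problem reads
\begin{equation}\label{syst}
\begin{cases}
\partial_t\uu+\al(\ww-\overline\ww)=\mathbf 0&\text{in }\Omega\times(0,\infty),\\
\ww=-\gamma\Delta\uu+\PP(\bphi(\uu)-\mathbf A\uu)&\text{in }\Omega\times(0,\infty),\\
\partial_{\mathbf n}\uu=\mathbf 0&\text{on }\partial\Omega\times(0,\infty),\\
\uu(0)=\uu_0&\text{in }\Omega,
\end{cases}
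\end{equation}
where $\al$ is a constant mobility matrix.

To our knowledge, the best results on \eqref{syst} are those of Grasselli and Poiatti \cite{GP}. They construct solutions for every mobility which is positive definite on $T\Sigma$. Their uniqueness and regularization results require $\al$ to be a multiple of $\PP$. Their main theorem, the instantaneous strict separation, requires the same structure and, if $N\ge3$, also a growth condition on $\psi'$.

Here we determine which of these assumptions are needed.
\begin{itemize}
\item Uniqueness and instantaneous regularization hold for every mobility.
\item If $\al$ is a multiple of $\PP$, then strict separation holds for every singular entropy, with an explicit rate.
\item If $N=3$, then strict separation holds for every mobility, provided that $\psi'$ is at least as singular as the logarithm.
\item If $N\ge4$, then strict separation can fail for the entropy \eqref{log}, even when $\al$ is arbitrarily close to $\PP$.
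\end{itemize}
The first two results follow from energy arguments, and the last two are the core of the paper. For three species, the system is cooperative near each side of the Gibbs triangle, so that the Krylov-Safonov theory controls the time increments of $\uu$. With four species, two constraints can interact and amplify the velocity in a third direction. This yields a self-similar solution of an obstacle system with unbounded time derivative, which we use as the profile of a solution to \eqref{syst}.

Section~2 contains the assumptions and the notion of solution, and Section~3 contains the statements. Section~4 deals with uniqueness, regularization and mobilities proportional to $\PP$. Ternary mixtures are treated in Section~5, and the counterexample is constructed in Section~6.

\section{The mathematical framework}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, for scalar and vector functions alike. The canonical basis of $\R^N$ is $\ee_1,\dots,\ee_N$. An inequality between a vector and a number is meant componentwise. We set
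\[
\mathcal K=\Big\{\vv\in H^1(\Omega;\R^N):\ \vv\ge0,\ \sum_iv_i=1,\ \overline\vv>0\Big\}.
\]
The following assumptions are \emph{always in force}.
\begin{itemize}
\item[(\textbf{M0})] $\al$ is symmetric, vanishes on $(1,\dots,1)$, and is positive definite on $T\Sigma$.
\item[(\textbf{E0})] $\psi\in C[0,1]\cap C^2(0,1]$ and $\inf\psi''>0$.
\item[(\textbf{E1})] $\phi(s)\to-\infty$ as $s\to0^+$.
\end{itemize}
The two additional assumptions of \cite{GP} are
\begin{itemize}
\item[(\textbf{M1})] $\al=a\PP$ for some $a>0$;
\item[(\textbf{E2})] $\phi(s-2s^2)-\phi(2s^2)\to+\infty$ as $s\to0^+$.
\end{itemize}
Note that (\textbf{M1}) is automatic when $N=2$. We never use (\textbf{E2}).

By \cite[Theorem 3.1(1)]{GP}, every $\uu_0\in\mathcal K$ gives rise to a global \emph{finite energy solution}, simply called a solution below. This is a pair $(\uu,\ww)$ such that, for all $T>0$,
\[
\uu\in C([0,T];L^2)\cap L^\infty(0,T;H^1)\cap L^2(0,T;H^2),\qquad \partial_t\uu,\ \ww,\ \bphi(\uu)\in L^2(0,T;L^2),
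\]
problem \eqref{syst} holds almost everywhere, $\uu(t)\in\mathcal K$, $\overline\uu(t)=\overline\uu_0$, and
\begin{equation}\label{energy}
\mathcal E(\uu(t))+\int_0^t(\al(\ww-\overline\ww),\ww-\overline\ww)\,ds\le\mathcal E(\uu_0),\qquad t\ge0.
\end{equation}

In the proofs we take $\gamma=1$. This amounts to rescaling time and dividing $\psi$ and $\mathbf A$ by $\gamma$, and it does not change $\al$. We denote by $\be$ the inverse of $\al$ on $T\Sigma$. The system then becomes
\begin{equation}\label{main}
\be\partial_t\uu-\Delta\uu+\PP\bphi(\uu)=\mathbf f,\qquad \mathbf f:=\PP\mathbf A\uu+\overline\ww.
\end{equation}
The letters $c$ and $C$ stand for positive constants which may change from line to line.

\section{Main results}

\subsection{Uniqueness, regularization and separation for general entropies}\label{first}

In this subsection the constants depend on $\uu_0$ only through an upper bound for $\mathcal E(\uu_0)$ and a positive lower bound for $\overline\uu_0$. We call $\uu_0\in\mathcal K$ \emph{regular} if $\uu_0\in H^2$, $\partial_{\mathbf n}\uu_0=\mathbf 0$ and $\bphi(\uu_0)\in L^2$.

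\begin{theorem}\label{T1}
For every $\uu_0\in\mathcal K$ the solution is unique. Two solutions with the same mean satisfy
\begin{equation}\label{cd}
\|\uu^1(t)-\uu^2(t)\|\le Ce^{Ct}\|\uu^1_0-\uu^2_0\|,\qquad t\ge0.
\end{equation}
For almost every $t>0$,
\begin{equation}\label{reg}
\|\partial_t\uu(t)\|+\|\uu(t)\|_{H^2}+\|\ww(t)\|+\|\bphi(\uu(t))\|\le C(1+t^{-1/2}).
\end{equation}
If $\uu_0$ is regular, the right-hand side can be replaced by $C(1+\|\Delta\uu_0\|+\|\bphi(\uu_0)\|)$. Moreover, $\uu$ is locally H\"older continuous in $\overline\Omega\times(0,\infty)$, and $\overline\ww$ is continuous in $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{T2}
Assume (\textbf{M1}). Then every solution satisfies
\begin{equation}\label{rate}
\|\bphi(\uu(t))\|_{L^\infty(\Omega)}\le C(1+t^{-1/2}),\qquad t>0.
\end{equation}
In particular, for every $\tau>0$ there is $\delta>0$ such that
\begin{equation}\label{sep}
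\uu\ge\delta\qquad\text{in }\overline\Omega\times[\tau,\infty).
\end{equation}
If $\uu_0$ is regular and positive in $\overline\Omega$, one can take $\tau=0$.
\end{theorem}

\begin{remark}
Theorem~\ref{T2} covers entropies with $\phi(s)=-\ln|\ln s|$ near $0$, which are excluded in \cite{GP}. Since (\textbf{E2}) enters that paper only through the separation property, its theorem on exponential attractors also holds without (\textbf{E2}).
\end{remark}

\begin{remark}
No exponent smaller than $1/2$ works in \eqref{rate} for all entropies. Indeed, let $\phi(s)=-s^{-p}$ with $0<p<1$, and let $u_{0,1}$ vanish in a ball. If $\|\bphi(\uu(t))\|_{L^\infty}\le Ct^{-\kappa}$ for small $t$, with $0\le\kappa\le1/2$, then Duhamel's formula gives $u_1\le Ct^{1-\kappa}$ at the center of the ball. Hence $\kappa\ge p/(1+p)$.
\end{remark}

\subsection{Ternary mixtures}

With three species no structure is required of the mobility.

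\begin{theorem}\label{T3}
Let $N=3$ and suppose that
\begin{equation}\label{E3}
\liminf_{s\to0^+}\frac{\phi(s)}{\ln s}>0.
\end{equation}
Then every solution satisfies \eqref{sep} for every $\tau>0$. The constant $\delta$ depends on $\uu_0$ only through $\mathcal E(\uu_0)$ and $\overline\uu_0$.
\end{theorem}

\subsection{Loss of separation with four or more species}

\begin{theorem}\label{T4}
Let $N\ge4$, $\eta>0$ and $\Omega=\{|x|<2\}$. There exist a matrix $\al$ satisfying (\textbf{M0}) and $|\al-\PP|<\eta$, and a number $p>0$, with the following property. Let $\gamma$ and $\mathbf A$ be arbitrary, and let the entropy satisfy
\begin{equation}\label{mild}
|\phi(s)|\le Cs^{-p},\qquad 0<s\le1.
\end{equation}
Then, for every sufficiently small $T>0$, there is a regular initial datum, positive in $\overline\Omega$, whose solution satisfies
\[
u_1(x,T)=u_2(x,T)=0\qquad\text{for }|x|=1.
\]
\end{theorem}

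The entropy \eqref{log} satisfies both \eqref{E3} and \eqref{mild}. Thus Theorems \ref{T2}, \ref{T3} and \ref{T4} give the following.

\begin{corollary}
For the Boltzmann-Gibbs entropy, the instantaneous strict separation property holds for all domains, mobility matrices and initial data if and only if $N\le3$.
\end{corollary}

\begin{remark}
For small $\eta$, the matrix in Theorem~\ref{T4} has negative off-diagonal entries. So neither this sign condition nor closeness to (\textbf{M1}) can replace (\textbf{M1}). We do not know whether \eqref{E3} is needed in Theorem~\ref{T3}, nor whether Theorem~\ref{T4} holds in every domain.
\end{remark}

\section{Proofs of Subsection \ref{first}}

We use the identity
\begin{equation}\label{pair}
\PP\yy\cdot\zz=\frac1N\sum_{i<j}(y_i-y_j)(z_i-z_j),\qquad \yy,\zz\in\R^N.
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

The point is to work in the metric given by $\be$. The smoothing argument is then the usual one for monotone evolutions \cite{Br}, and the elliptic estimates follow \cite{Ga,GGPS,GP}.

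Test the difference of two copies of \eqref{main} with $\vv=\uu^1-\uu^2$, which takes values in $T\Sigma$. Since $\phi$ is increasing,
\begin{equation}\label{diff}
\frac12\ddt(\be\vv,\vv)+\|\nabla\vv\|^2\le C\|\vv\|^2+|\Omega|\,(\overline\ww^1-\overline\ww^2)\cdot\overline\vv.
\end{equation}
If $\overline\vv=\mathbf 0$, this gives \eqref{cd} and uniqueness.

In particular, $\|\uu(t+h)-\uu(t)\|\le C\|\uu(s+h)-\uu(s)\|$ for $(t-1)^+\le s\le t$. By \eqref{energy}, $\int_0^\infty\|\partial_t\uu\|^2\le C$. Squaring, averaging in $s$ and letting $h\to0$, we obtain $\|\partial_t\uu(t)\|\le C(1+t^{-1/2})$.

If $\uu_0$ is regular, set $D=1+\|\Delta\uu_0\|+\|\bphi(\uu_0)\|$. Testing \eqref{main} with $\vv=\uu-\uu_0$ gives $\ddt(\be\vv,\vv)\le CD\|\vv\|$. Hence $\|\uu(h)-\uu_0\|\le CDh$, and the choice $s=0$ gives $\|\partial_t\uu(t)\|\le CD$ for $t\le1$.

It remains to bound the other terms of \eqref{reg} by $C(1+\|\partial_t\uu\|)$. Since $\overline u_i\ge c$, we have $\phi(s)(s-\overline u_i)\ge c|\phi(s)|-C$ in $(0,1]$. Testing \eqref{main} with $\uu-\overline\uu$ thus bounds $\|\bphi(\uu)\|_{L^1}$. This bounds
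\begin{equation}\label{mean}
\overline\ww=\overline{\PP(\bphi(\uu)-\mathbf A\uu)},
\end{equation}
and therefore $\|\ww\|$. Next, test the second equation of \eqref{syst} with $\zz=(\phi(\max\{u_i,1/n\}))_i$. The gradient term is nonnegative, and $\PP\bphi(\uu)\cdot\zz\ge|\PP\zz|^2$ by \eqref{pair}. Hence $\|\PP\zz\|\le\|\ww+\PP\mathbf A\uu\|$. At each point some $u_i$ is at least $1/N$, so that $|\zz|\le C(1+|\PP\zz|)$. Letting $n\to\infty$ we bound $\|\bphi(\uu)\|$, and elliptic regularity bounds $\|\uu\|_{H^2}$.

For $t\ge\tau>0$, the function $\uu$ is Lipschitz with values in $L^2$ and bounded in $H^2$. By interpolation it is H\"older continuous in $(x,t)$. By Fatou's lemma, the bound on $\|\bphi(\uu(t))\|$ holds for every $t>0$. Vitali's theorem then shows that \eqref{mean} is continuous in time. \qed

\subsection{Proof of Theorem \ref{T2}}

As in the scalar case (cf.\ \cite{GPS}), we compare with a spatially constant barrier, but we do so for all components at once. Set $L(s)=\phi(1/N)-\phi(s)$. This function decreases from $+\infty$ to $0$ in $(0,1/N]$. It is integrable because $\psi\in C[0,1]$, so that $sL(s)\le C$.

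Let $0\le\ell(t)\le\delta\le1/N$ and $z_i=(\ell-u_i)^+$. In the sum
\[
-\PP\bphi(\uu)\cdot\zz=\frac1N\sum_{i<j}(\phi(u_j)-\phi(u_i))(z_i-z_j)
\]
all terms are nonnegative. If $u_m$ is the largest component at a given point, then $u_m\ge1/N$ and $z_m=0$. Keeping only the pairs which contain $m$, we find $-\PP\bphi(\uu)\cdot\zz\ge N^{-1}L(\delta)\sum_iz_i$. By (\textbf{M1}), $\be\partial_t\uu=a^{-1}\partial_t\uu$. Testing \eqref{main} with $-\zz$ therefore gives
\begin{equation}\label{barrier}
\frac1{2a}\ddt\|\zz\|^2\le\Big(\|\mathbf f\|_{L^\infty}+\frac{\ell'}a-\frac{L(\delta)}N\Big)\int_\Omega\sum_iz_i\,dx.
\end{equation}

Fix $t_0>0$ and take $\ell(t)=\delta(2t/t_0-1)$ in $[t_0/2,t_0]$. In this interval $\|\mathbf f\|_{L^\infty}\le C(1+t_0^{-1/2})$ by \eqref{reg}. Define $\delta$ by $L(\delta)=K(1+t_0^{-1/2})$, with $K\ge1$. Then $\ell'=2\delta/t_0\le Ct_0^{-1/2}$, so the right-hand side of \eqref{barrier} is nonpositive for a large $K$ independent of $t_0$. Since $\zz(t_0/2)=\mathbf 0$, we get $\uu(t_0)\ge\delta$. This proves \eqref{rate}.

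If $\uu_0$ is regular and positive, then $\mathbf f$ is bounded in $\Omega\times(0,\infty)$, and we use \eqref{barrier} with a small constant level $\ell\equiv\delta$. \qed

\section{Proof of Theorem \ref{T3}}

It suffices to show that every solution is positive in $\overline\Omega\times(0,\infty)$. Indeed, the set
\[
\mathcal B=\{\vv\in\mathcal K:\ \overline\vv=\overline\uu_0,\ \mathcal E(\vv)\le\mathcal E(\uu_0)\}
\]
is compact in $L^2$ and contains the trajectory. By \eqref{cd}, \eqref{reg} and interpolation, the solution map $S(\tau):\mathcal B\to C(\overline\Omega;\R^3)$ is continuous. Positivity thus gives a uniform lower bound on $S(\tau)\mathcal B$, and this set contains $\uu(t)$ for all $t\ge\tau$.

Let $\mathbf p,\mathbf q$ be an orthonormal basis of $T\Sigma$ made of eigenvectors of $\be$, with eigenvalues $b_1,b_2$. Recall that $\mathbf f$ is continuous for $t>0$.

\subsection{The vertices are not reached}

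Consider the vertex $\ee_3$. The function $\yy=\uu-\ee_3$ takes values in the cone $K=\{\yy\in T\Sigma:y_1,y_2\ge0\}$, whose opening is $\pi/3$. Let $\yy^0=(1,1,-2)$, fix $t_0>0$, and set $\ell(t)=\delta(2t/t_0-1)$ in $[t_0/2,t_0]$. Up to changing the signs and the order of $\mathbf p,\mathbf q$, there are two cases.

\emph{Case 1: $\mathbf p\in K$.} Then $p_1,p_2\ge0$, and $\mathbf p\cdot\yy\ge|\yy|/2$ in $K$. We set $\zz=(\mathbf p\cdot(\ell\yy^0-\yy))^+\mathbf p$.

\emph{Case 2: $K\setminus\{\mathbf 0\}$ lies in the open quadrant generated by $\mathbf p,\mathbf q$, and $p_1>0>p_2$, $q_2>0>q_1$.} Then $\mathbf p\cdot\yy$ and $\mathbf q\cdot\yy$ are at least $c|\yy|$ in $K$. We set
\[
\zz=(\mathbf p\cdot(\ell\yy^0-\yy))^+\mathbf p+(\mathbf q\cdot(\ell\yy^0-\yy))^+\mathbf q.
\]
Here $(\phi(u_i)-\phi(\ell))z_i\le0$ for $i=1,2$. This is clear if both coefficients are positive, since then $z_i=\ell-u_i$. If only the first one is, then $\yy=\ell\yy^0-s\mathbf p+s'\mathbf q$ with $s>0$ and $s'\ge0$. Hence $u_1\le\ell\le u_2$, while $z_1>0>z_2$. The remaining situation is symmetric.

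In both cases, where $\zz\neq\mathbf 0$ we have $|\yy|\le C\delta$ and $z_1+z_2=\frac13\zz\cdot\yy^0\ge c|\zz|$. For small $\delta$ it follows that $\bphi(\uu)\cdot\zz\le(c\,\phi(C\delta)+C)|\zz|$. Testing \eqref{main} with $-\zz$, we obtain
\[
\frac12\ddt(\be\zz,\zz)+\|\nabla\zz\|^2=(\bphi(\uu)-\mathbf f+\ell'\be\yy^0,\zz)\le0
\]
if $\delta$ is small enough. Since $\zz(t_0/2)=\mathbf 0$, we get $\zz(t_0)=\mathbf 0$. Thus $\uu(x,t_0)\ne\ee_3$ for all $x\in\overline\Omega$.

\subsection{Time increments near a side}

Suppose now, for contradiction, that $u_1=0$ and $u_2,u_3>0$ at some point of $\overline\Omega\times(0,\infty)$. We take this point as the origin and write $Q_r=B_r\times(-r^2,r^2)$.

At an interior point we set $\mathcal L=\Delta$. At a boundary point we flatten $\partial\Omega$ in normal coordinates and reflect $\uu$ evenly. Then \eqref{main} holds weakly in a full neighborhood, with $\Delta$ replaced by the Laplace-Beltrami operator $\mathcal L$ of a Lipschitz metric. We pass to harmonic coordinates for this metric, which are of class $W^{2,m}$ for all $m<\infty$. In both cases $\mathcal L=a_{kl}(x)\partial_{kl}$ is uniformly elliptic, has continuous coefficients independent of time, and is in divergence form with respect to a positive density.

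Set $h_1=p_1\,\mathbf p\cdot(\uu-\uu(0,0))$ and $h_2=-q_1\,\mathbf q\cdot(\uu-\uu(0,0))$. Then $u_1=h_1-h_2$, and in a small cylinder $Q_{r_0}$
\begin{equation}\label{coop}
\begin{cases}
b_1\partial_th_1-\mathcal Lh_1+c_1\phi(h_1-h_2)=g_1,\\
b_2\partial_th_2-\mathcal Lh_2-c_2\phi(h_1-h_2)=g_2.
\end{cases}
\end{equation}
Here $c_1=p_1^2$, $c_2=q_1^2$, $c_1+c_2=2/3$, and $g=(g_1,g_2)$ is continuous in $\overline Q_{r_0}$. For pairs, $|\cdot|$ denotes the maximum norm.

We need two known estimates. For $\kappa\ge1$ let $\mathcal P(M)=\sup\{\operatorname{tr}(aM):\kappa^{-1}I\le a\le\kappa I\}$. For $\omega\ge0$, let $\mathcal S(\omega)$ be the class of bounded continuous viscosity solutions of $\partial_tv\le\mathcal P(D^2v)+\omega$. We write $\langle v\rangle_r=(|Q_r|^{-1}\int_{Q_r}|v|^\vartheta)^{1/\vartheta}$.

\begin{lemma}\label{KS}
There are $\vartheta\in(0,1)$ and $C$, depending only on $d$ and $\kappa$, such that the following holds for $v\in\mathcal S(\omega)$ in $Q_r$.
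\begin{enumerate}
\item[(i)] If $\omega=0$, then $\sup_{Q_{r/2}}v\le C\langle v^+\rangle_r$.
\item[(ii)] Let $\Theta(x,t)$ be the infimum of the numbers $A\ge0$ such that, for some $\xi\in\R^d$,
\[
v(x',t')\le v(x,t)+\xi\cdot(x'-x)+A(|x'-x|^2+t-t')\quad\text{for }(x',t')\in Q_r,\ t-r^2/4<t'\le t.
\]
Then $\langle\Theta\rangle_{r/4}\le C(r^{-2}\sup_{Q_r}|v|+\omega)$.
\end{enumerate}
\end{lemma}

Part (i) is the local maximum principle, which holds for every exponent $\vartheta>0$ (see \cite{Wa,IS}). Part (ii) is the one-sided $W^{2,\eps}$ estimate \cite[Proposition 3.1]{Da}, translated, rescaled and integrated over the level sets. We also recall that functions in $W^{2,1}_m$, $m>d+1$, have a second order parabolic Taylor expansion almost everywhere, and that strong subsolutions in this class are viscosity subsolutions \cite{CKS}.

The next lemma is proved by freezing the right-hand side at each scale, in the spirit of \cite{Ca}.

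\begin{lemma}\label{incr}
As $r\to0$, we have $\sup\{|h(x,t)-h(x,s)|:(x,t),(x,s)\in Q_r\}=o(r^2|\ln r|)$.
\end{lemma}

\begin{proof}
Let $\phi_n$ coincide with $\phi$ in $[1/n,1]$ and be extended continuously by constants. With $\phi_n$ in place of $\phi$, the Dirichlet problem for \eqref{coop} with bounded sources and continuous data has a solution which is continuous up to the boundary and belongs to $W^{2,1}_{m,\rm loc}$ for all $m<\infty$. Let $h^n$ be the solution in $Q_{r_0}$ with source $g$ and with $h^n=h$ on the parabolic boundary. Test the $k$-th equation for $h^n-h$ with $(h_k^n-h_k)/c_k$; if $c_k=0$, then $h^n_k=h_k=0$ and that equation is omitted. Since $\phi_n$ is monotone and $\phi_n(u_1)\to\phi(u_1)$ in $L^2$, we get $h^n\to h$ in $L^2(Q_{r_0})$. It is thus enough to estimate $h^n$ uniformly in $n$. From now on, \eqref{coop} is understood with $\phi_n$.

\smallskip\noindent\textbf{Step 1. Differences of solutions.}
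Let $y$ be the difference of two solutions in $Q_r$ whose sources differ by at most $\omega$. For some bounded $D\ge0$,
\[
|b_1\partial_ty_1-\mathcal Ly_1+c_1D(y_1-y_2)|\le\omega,\qquad |b_2\partial_ty_2-\mathcal Ly_2+c_2D(y_2-y_1)|\le\omega.
\]
A test function touching $\max\{y_1,y_2\}$ from above touches the larger component, for which the coupling term has the good sign. The same applies to $-y$. Hence $\max_k(\pm y_k)\in\mathcal S(C\omega)$, with $\kappa$ and $C$ independent of $n$. By the maximum principle,
\begin{equation}\label{mp}
\sup_{Q_r}|y|\le\sup_{\partial_{\rm par}Q_r}|y|+C\omega r^2.
\end{equation}

Apply Lemma~\ref{KS}(ii) to $\max\{y_1,y_2\}$. At almost every point where $y_k$ is the larger component, $\partial_ty_k\ge-\Theta$ and $D^2y_k\le2\Theta I$. The equation then gives $\partial_ty_k\le C(\Theta+\omega)$. The smaller component is treated by considering $-y$. As there are only two components, we conclude that
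\begin{equation}\label{weak}
\langle\partial_ty\rangle_{r/4}\le C\Big(r^{-2}\sup_{Q_r}|y|+\omega\Big).
\end{equation}

If $H$ is a solution in $Q_r$ with a constant source, then its time difference quotients $y$ satisfy $\max_k(\pm y_k)-M\in\mathcal S(0)$ for every $M\ge0$. Using Lemma~\ref{KS}(i) and passing to the limit, we get
\begin{equation}\label{sup}
\|\partial_tH\|_{L^\infty(Q_{r/8})}\le M+C\langle(|\partial_tH|-M)^+\rangle_{r/4}.
\end{equation}

\smallskip\noindent\textbf{Step 2. Iteration.}
Let $r_j=8^{-j}r_0$ and $\omega_j=\sup_{Q_{r_j}}|g-g(0,0)|$, so that $\omega_j\downarrow0$. Let $H^j$ be the solution in $Q_{r_j}$ with source $g(0,0)$ and boundary values $h^n$. Set $M_j=\|\partial_tH^j\|_{L^\infty(Q_{r_{j+1}})}$. By \eqref{mp},
\begin{equation}\label{close}
|H^j-h^n|\le C\omega_jr_j^2\qquad\text{in }Q_{r_j}.
\end{equation}
Hence \eqref{weak} gives $\langle\partial_t(H^{j+1}-H^j)\rangle_{r_{j+1}/4}\le C\omega_j$. Then \eqref{sup}, with $H=H^{j+1}$ and $M=M_j$, yields
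\[
M_{j+1}\le M_j+C\omega_j.
\]

To bound $M_0$, compare $H^0$ with the constant pair $(1,0)$ by means of \eqref{mp}. This gives $|H^0|\le C$. Since $\phi_n\le\phi(1)$, both $-H^0_1$ and $H^0_2$ belong to $\mathcal S(C)$. As above, Lemma~\ref{KS}(ii) gives $\langle\partial_tH^0\rangle_{r_0/4}\le C$, and \eqref{sup} gives $M_0\le C$.

Therefore $M_j\le C(1+\sum_{i<j}\omega_i)=o(j)$, uniformly in $n$. By \eqref{close}, the time increments of $h^n$ in $Q_{r_{j+1}}$ are at most $C(M_j+\omega_j)r_j^2$. The lemma follows.
\end{proof}

\subsection{Conclusion}

Let $\widehat u(x)$ be the average of $u_1(x,\cdot)$ over $(-r^2,r^2)$. Since $u_1(0,0)=0$, Lemma~\ref{incr} gives $\widehat u(0)=o(r^2|\ln r|)$. On the other hand, by \eqref{coop},
\[
-\mathcal Lu_1=-\tfrac23\phi(u_1)-\partial_t(b_1h_1-b_2h_2)+g_1-g_2.
\]
H\"older continuity and \eqref{E3} give $-\phi(u_1)\ge c|\ln r|$ in $Q_r$. Averaging in time and using Lemma~\ref{incr} again, we find $-\mathcal L\widehat u\ge c|\ln r|$ in $B_r$ for small $r$. Since $\widehat u\ge0$, comparison with a small multiple of $|\ln r|(r^2-|x|^2)$ gives $\widehat u(0)\ge cr^2|\ln r|$. This is a contradiction. \qed

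\section{Proof of Theorem \ref{T4}}

We first construct a self-similar solution of the system in which the entropy is replaced by the constraints $u_1,u_2\ge0$. We then show that, at small scales, nearby solutions of \eqref{main} are governed by a compact linear map. Finally, we eliminate the unstable modes by a degree argument.

\subsection{A self-similar profile}

\begin{lemma}\label{profile}
Let $N\ge4$. There exist symmetric operators $\be$ on $T\Sigma$, arbitrarily close to the identity, for which one can find $\mu\in(0,1/4)$, half-lines $I_1=(-\infty,-\sigma]$ and $I_2=[R,\infty)$ with $\sigma,R>0$, a function $\UU\in W^{2,\infty}_{\rm loc}(\R;T\Sigma)$, and bounded piecewise continuous functions $\Lambda_1,\Lambda_2$ such that
\begin{equation}\label{ode}
\be\VV-\UU''=\Lambda_1\PP\ee_1+\Lambda_2\PP\ee_2,\qquad \VV(\xi):=\tfrac\xi2\UU'(\xi)-(1-\mu)\UU(\xi),
\end{equation}
and, for $i=1,2$,
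\begin{equation}\label{compl}
U_i=0<\Lambda_i\ \text{ in }I_i,\qquad U_i>0=\Lambda_i\ \text{ in }\R\setminus I_i.
\end{equation}
Moreover, $|\UU''(\xi)|\le C(1+|\xi|)^{-2\mu}$.
\end{lemma}

\begin{proof}
Let $\bn_i=\PP\ee_i/|\PP\ee_i|$ and $\kk=(\ee_3-\ee_4)/\sqrt2$. Then $\bn_1\cdot\bn_2=-1/(N-1)$, and $\kk$ is orthogonal to $\bn_1$ and $\bn_2$. For $\yy\in T\Sigma$, the number $\bn_i\cdot\yy$ has the sign of $y_i$. We work in $H=\operatorname{span}\{\bn_1,\bn_2,\kk\}$ and let $\be$ be the identity on the orthogonal complement of $H$. We denote by $\Pi_i$ the orthogonal projector onto $\bn_i^\perp$, and set $H_i=\Pi_iH$ and $\be_i=\Pi_i\be|_{H_i}$.

\smallskip\noindent\textbf{Step 1. Choice of the parameters.}
Since $(\kk-\bn_1)\cdot\bn_2>0$, there is a symmetric positive definite operator $S_0$ on $H$ with $S_0(\kk-\bn_1)=\bn_2$. Let $\mathbf g\in H$ be the unit vector with $\mathbf g\cdot\bn_1=\mathbf g\cdot\bn_2=\mathbf g\cdot\kk>0$. Then $S=S_0+L\,\mathbf g\otimes\mathbf g$ also maps $\kk-\bn_1$ to $\bn_2$, and $\ln S=(\ln L)\,\mathbf g\otimes\mathbf g+O(1)$ as $L\to\infty$. We fix $L$ so large that $\bn_i\cdot(\ln S)\kk>0$ for $i=1,2$. For $q$ near $0$, the operator $B=-\ln(S^{-1}+qI)$ satisfies
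\begin{equation}\label{B}
e^{-B}\bn_2=\kk-\bn_1+q\bn_2,\qquad b_i=b_i(q):=\bn_i\cdot B\kk>0.
\end{equation}
The map
\[
\mathcal F(m,s,q)=b_2(\kk-\bn_1+q\bn_2)-2\sqrt\pi\,m\,\kk+\tfrac12sb_1\bn_1\in H
\]
has a nondegenerate zero at $q=0$, $m=b_2/(2\sqrt\pi)$, $s=2b_2/b_1$. Let $(m,s,q)$ range over a small closed ball $\mathcal O$ centered at this zero. For large $R$ we set
\[
\eps=\frac4{R^2},\qquad h=\frac2Re^{-R^2/4},\qquad \be=I+\eps B,\qquad \mu=mh,\qquad \sigma=\frac{sh}\eps.
\]
All the asymptotic relations below refer to $R\to\infty$ and are uniform in $\mathcal O$.

\smallskip\noindent\textbf{Step 2. Reduction to a problem for $\VV$.}
Let $\widehat\be$ stand for $\be_i$ in $I_i$ and for $\be$ in $(-\sigma,R)$. We look for a continuous $\VV:\R\to H$, with values in $H_i$ on $I_i$, such that
\begin{gather}
\VV''=\widehat\be\big(\mu\VV+\tfrac\xi2\VV'\big)\quad\text{in each of the three intervals},\label{Veq}\\
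\xi\widehat\be\VV-2\VV'\quad\text{is continuous at $-\sigma$ and at $R$}.\label{match}
\end{gather}
Given such a function, put
\begin{equation}\label{UY}
\mathbf Y=\frac{\xi\widehat\be\VV-2\VV'}{1-2\mu},\qquad \UU=\frac{\frac\xi2\mathbf Y-\VV}{1-\mu}.
\end{equation}
Both functions are continuous, and \eqref{Veq} gives $\mathbf Y'=\widehat\be\VV$ and $\UU'=\mathbf Y$. Thus $\UU''=\widehat\be\VV$ and $U_i=0$ in $I_i$. Moreover, \eqref{ode} holds with $\Lambda_i=\bn_i\cdot\be\VV/|\PP\ee_i|$ in $I_i$ and $\Lambda_i=0$ elsewhere.

On the half-lines we use the function
\[
G(\xi)=\int_0^\infty y^{2\mu-1}e^{-y^2-\xi y}\,dy,\qquad\xi\ge0.
\]
It satisfies $G''=\mu G+\frac\xi2G'$ and $0<G\le\Gamma(2\mu)\xi^{-2\mu}$. Since $G''>0$, we have $0\le-\xi G'\le2\mu G$. As $\mu\to0$, we have $2\mu G\to1$ and $-G'\to\int_0^\infty e^{-y^2-\xi y}dy$, locally uniformly. For bounded $\vv\in H_1$ and $\zz\in H_2$ we define
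\begin{equation}\label{outer}
\begin{aligned}
\VV(\xi)&=G(|\xi|\be_1^{1/2})\,G(\sigma\be_1^{1/2})^{-1}\vv=\frac{G(|\xi|)}{G(\sigma)}(\vv+O(\mu))&&\text{in }I_1,\\
\VV(\xi)&=G(\xi\be_2^{1/2})\,G(R\be_2^{1/2})^{-1}\zz=\frac{G(\xi)}{G(R)}(\zz+O(\mu))&&\text{in }I_2.
\end{aligned}
\end{equation}
These functions solve \eqref{Veq} and have the decay required of $\UU''$. The error terms are uniform in $\xi$, by the bound on $\xi G'/G$. For the same reason, $\VV'(R^+)=O(\mu)$.

\smallskip\noindent\textbf{Step 3. Matching.}
Take $\zz\in H_2$ with $|\zz|\le2$. We solve \eqref{Veq} in $[-\sigma,R]$ with $\VV(R)=\zz$ and
\[
\VV'(R^-)=\VV'(R^+)+\tfrac R2(\bn_2\cdot\be\zz)\bn_2,
\]
which is \eqref{match} at $R$. Note that $\bn_2\cdot\be\zz=\eps\,\bn_2\cdot B\zz$. Integrating \eqref{Veq} once, we get
\begin{equation}\label{duh}
\VV'(\xi)=e^{\be(\xi^2-R^2)/4}\VV'(R^-)-\mu\int_\xi^R\be e^{\be(\xi^2-y^2)/4}\VV(y)\,dy.
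\end{equation}
The exponentials are bounded and $\mu R^2\to0$. Hence $\VV=O(1)$ and
\begin{equation}\label{Vp}
\VV'(\xi)=\eps(\bn_2\cdot B\zz)K(\xi)\bn_2+O(\mu R),\qquad K(\xi):=\tfrac R2e^{\be(\xi^2-R^2)/4}.
\end{equation}
The operator $K$ is positive definite, and
\begin{equation}\label{K}
\int_{-\sigma}^RK=I+o(1),\qquad\int_{-\sigma}^\xi|K|\le Ce^{-R(R-\xi)/8}.
\end{equation}

The vector $\vv:=\VV(-\sigma)$ depends linearly on $\zz$ and equals $\zz+O(\eps)$. So there is a unique $\zz=\kk+\varrho\,\Pi_2\bn_1$ for which $\vv\in H_1$. It depends continuously on $(m,s,q)$, and $\varrho=O(\eps)$. We use these $\zz$ and $\vv$ in \eqref{outer}. Then $\VV=\kk+O(\eps)$ in $[-\sigma,R]$, and
\begin{equation}\label{vz}
\vv=\zz-\eps b_2\bn_2+o(\eps),\qquad\bn_1\cdot\be\vv=\eps b_1+o(\eps),\qquad\bn_2\cdot\be\zz=\eps b_2+o(\eps).
\end{equation}

Only \eqref{match} at $-\sigma$ is left. It reads $\mathcal F_R(m,s,q)=\mathbf 0$, where
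\[
\mathcal F_R=h^{-1}\big[\VV'(-\sigma^+)-\VV'(-\sigma^-)+\tfrac\sigma2(\bn_1\cdot\be\vv)\bn_1\big]
\]
and $-\sigma^\pm$ denote the right and left limits at $-\sigma$. Since $e^{-\be R^2/4}=e^{-R^2/4}e^{-B}$, formulas \eqref{duh} and \eqref{outer} give
\[
\VV'(-\sigma^+)=hb_2e^{-B}\bn_2-\sqrt\pi\,\mu\kk+o(h),\qquad\VV'(-\sigma^-)=\sqrt\pi\,\mu\kk+o(h).
\]
By \eqref{B} and \eqref{vz}, $\mathcal F_R\to\mathcal F$ uniformly in $\mathcal O$. The Brouwer degree provides a zero of $\mathcal F_R$ in $\mathcal O$ for all large $R$.

\smallskip\noindent\textbf{Step 4. The signs.}
By \eqref{outer} and \eqref{vz}, $\Lambda_i>0$ in $I_i$. Also, \eqref{vz} gives $\be\vv=\be_2\zz+o(\eps)$. Hence $\bn_2\cdot\be\vv=o(\eps)$ and
\begin{equation}\label{cross}
\bn_1\cdot\be_2\zz=\eps b_1+o(\eps),\qquad
\bn_2\cdot\be_1\vv=\bn_2\cdot\be\vv-(\bn_1\cdot\bn_2)(\bn_1\cdot\be\vv)=\frac{\eps b_1}{N-1}+o(\eps).
\end{equation}

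Consider $U_1$, which vanishes at $-\sigma$ together with its derivative. By \eqref{Vp}, \eqref{K} and \eqref{vz}, we have $U_1''\ge c\eps$ in $(-\sigma,R-1)$ and $U_1''\ge-C\eps$ in $(R-1,R)$. By \eqref{outer} and \eqref{cross}, $U_1''>0$ in $I_2$. Thus $U_1'>0$ and $U_1>0$ in $(-\sigma,\infty)$.

Consider $U_2$. We have $V_2(R)=0$. By \eqref{Vp}, $V_2'\ge c/R$ in $(R-1/R,R)$ and $V_2'\ge-C\mu R$ in $(0,R)$. Hence $V_2<0$ in $(0,R)$. Since $(\xi^{2\mu-2}U_2)'=2\xi^{2\mu-3}V_2$ and $U_2(R)=0$, we get $U_2>0$ in $(0,R)$. In $[-\sigma,0]$, formulas \eqref{UY}, \eqref{Vp} and \eqref{vz} give $U_2\ge c\eps$ and $U_2'=o(\eps)$. Finally, by \eqref{outer} and \eqref{cross}, $U_2$ is convex in $I_1$ and $U_2''\ge c\eps$ in $(-1,-\sigma)$. It follows that $U_2>0$ in $[-1,-\sigma]$ and $U_2'(-1)<0$. Thus $U_2>0$ in all of $I_1$.
\end{proof}

We fix such a $\be$, so close to the identity that $\al=\be^{-1}\PP$ satisfies $|\al-\PP|<\eta$. We set $p=\mu/4$ and assume \eqref{mild}. From now on, constants may depend on the profile.

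\subsection{Linearization at the profile}

We shift time so that solutions start at $t=-T$. Let
\[
\mathcal U(y,t)=(-t)^{1-\mu}\,\UU\big(y/\sqrt{-t}\big),\qquad\uu^*=\Big(0,0,\frac1{N-2},\dots,\frac1{N-2}\Big).
\]
Since $|\mathcal U|\le C(y^2-t)^{1-\mu}$, there is $r_*\in(0,1/2)$ such that $|\mathcal U|\le1/(2N)$ for $|y|\le r_*$ and $-r_*^2\le t<0$. Fix $\zeta\in C_c^\infty(-r_*,r_*)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. We consider radial solutions $\uu=\uu(|x|,t)$, with $T\le r_*^2$, such that
\begin{equation}\label{ctrl}
\|\uu(t)\|_{H^1}\le C_0,\qquad|\overline\ww(t)|\le C_0T^{-\mu/2},\qquad -T<t<0.
\end{equation}
For $0<\tau\le T$ and $t\in J:=[-1,-1/4]$, set $\zeta_\tau(y)=\zeta(\sqrt\tau y)$ and
\[
\uu^\tau(y,t)=\tau^{\mu-1}\uu(1+\sqrt\tau y,\tau t),\qquad\WW=\tau^{\mu-1}\uu^*+\mathcal U,\qquad\zz^\tau=\zeta_\tau(\uu^\tau-\WW).
\]
The deviation from the profile at time $-\tau$ is $\ZZ(\tau)=\zz^\tau(\cdot,-1)$. By self-similarity,
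\begin{equation}\label{step}
\ZZ(\tau/4)=4^{1-\mu}\zz^\tau(\cdot/2,-1/4).
\end{equation}
For $a=1,2$, let $X_a$ be the Hilbert space of functions $\R\to T\Sigma$ with norm $\|\zz\|_a^2=\int\be\zz\cdot\zz\,e^{-a|y|}dy$. Note that $\|\zz(\cdot/2)\|_1=\sqrt2\,\|\zz\|_2$.

As usual for variational inequalities (cf.\ \cite{Mi}), the linearized problem carries Dirichlet conditions on the contact sets $\mathcal C_i=\{(y,t)\in\R\times J:y/\sqrt{-t}\in I_i\}$. We call a smooth, compactly supported, $T\Sigma$-valued function \emph{admissible} if its $i$-th component vanishes near $\mathcal C_i$, for $i=1,2$. We use the same word for functions of $y$ at a fixed time. Given $\ZZ\in X_1$, we look for $\vv$ such that $\vv,\partial_y\vv\in L^2(J;X_1)$, $v_i=0$ in $\mathcal C_i$, and
\begin{equation}\label{lin}
\iint(-\be\vv\cdot\partial_t\bvp+\partial_y\vv\cdot\partial_y\bvp)\,dy\,dt=\int\be\ZZ\cdot\bvp(\cdot,-1)\,dy
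\end{equation}
for all admissible $\bvp$ which vanish at $t=-1/4$.

A smooth time-dependent change of the variable $y$, equal to the identity for large $|y|$, makes the sets $\mathcal C_i$ independent of time. Then \eqref{lin} becomes a parabolic problem with bounded coefficients on a fixed closed subspace of a weighted $H^1$ space. By Lions' theorem \cite[Chapter 3]{LM} it has a unique solution, which belongs to $C(J;X_1)$ and satisfies
\begin{equation}\label{linen}
\|\vv(-1)\|_1\le\|\ZZ\|_1,\qquad\|\vv(t)\|_a^2+\int_s^t\|\partial_y\vv\|_a^2\le C\|\vv(s)\|_a^2\quad(s\le t,\ a=1,2).
\end{equation}
We define
\[
\mathcal M\ZZ=4^{1-\mu}\vv(\cdot/2,-1/4).
\]
The range of $\mathcal M$ lies in $X^0=\{\ZZ\in X_1:Z_i=0\text{ in }I_i,\ i=1,2\}$. Moreover, $\mathcal M$ is \emph{compact} on $X_1$. Indeed, the space $\{\vv\in X_1:\vv'\in X_1\}$ is compactly embedded in $X_2$. By the Aubin-Lions lemma, a bounded sequence of data has a subsequence whose solutions converge in $X_2$ at almost every time. By \eqref{linen}, they converge in $X_2$ at $t=-1/4$.

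\begin{lemma}\label{linear}
For all $C_0,\vartheta>0$ there is $\delta_*>0$ with the following property. If a radial solution satisfies \eqref{ctrl}, $\tau\le T$, and $\delta:=\|\ZZ(\tau)\|_1+\tau^{\mu/8}\le\delta_*$, then
\[
\|\ZZ(\tau/4)-\mathcal M\ZZ(\tau)\|_1\le\vartheta\delta.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. An energy inequality.}
Let $\lambda_j=\tau^\mu(\phi(1)-\phi(\tau^{1-\mu}u_j^\tau))$. By \eqref{mild},
\begin{equation}\label{lam}
0\le\lambda_j\le C\tau^{\mu/2}(u_j^\tau)^{-p}.
\end{equation}
Let $\lambda^0_i=(-t)^{-\mu}\Lambda_i(y/\sqrt{-t})$ for $i=1,2$, and $\lambda_j^0=0$ for $j\ge3$. By \eqref{main} and \eqref{ode}, the function $\zz=\zz^\tau$ solves
\begin{equation}\label{zeq}
\be\partial_t\zz-\partial_y^2\zz=\zeta_\tau\PP(\boldsymbol\lambda-\boldsymbol\lambda^0)+\varkappa\,\partial_y\zz+\mathbf r,\qquad\|\mathbf r(t)\|_1\le C\tau^{\mu/2},
\end{equation}
where $\varkappa=(d-1)\sqrt\tau/(1+\sqrt\tau y)$ is $O(\sqrt\tau)$ on the support of $\zeta_\tau$. Indeed, $\mathbf r$ consists of $\zeta_\tau(\tau^\mu\mathbf f+\varkappa\,\partial_y\mathcal U)$, which is controlled by \eqref{ctrl}, and of terms containing derivatives of $\zeta_\tau$. The latter are bounded in $L^2(\R)$ by a power of $1/\tau$ and are supported where $e^{-|y|}\le e^{-c/\sqrt\tau}$.

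Let $\bvp=\bvp(y)$ be smooth, $T\Sigma$-valued and supported where $\zeta_\tau=1$. Suppose that $|\varphi_j|\le W_j/2$ on its support, for all $j$ and for $t$ in some subinterval of $J$. Put $\widetilde\WW=\WW+\bvp$. On the support of $\zeta_\tau$ we have $\widetilde W_j\ge W_j/2\ge0$ and, by \eqref{compl}, $\lambda_j^0\widetilde W_j=0$. The quantity $\varrho_j=u_j^\tau-\widetilde W_j+\min\{\widetilde W_j,1\}$ does not exceed $u_j^\tau$. Thus \eqref{lam} gives
\[
\lambda_j\varrho_j\le C\tau^{\mu/2}(\varrho_j^+)^{1-p}\le C\tau^{\mu/2}(1+|u_j^\tau-\widetilde W_j|).
\]
Testing \eqref{zeq} with $(\zz-\bvp)e^{-a|y|}=\zeta_\tau(\uu^\tau-\widetilde\WW)e^{-a|y|}$, we obtain in that subinterval
\begin{multline}\label{en}
\ddt\|\zz-\bvp\|_a^2+c\|\partial_y(\zz-\bvp)\|_a^2+\sum_j\int\zeta_\tau^2\big(\lambda_j\min\{W_j,1\}+\lambda_j^0u_j^\tau\big)e^{-a|y|}dy\\
\le C\big(\|\zz-\bvp\|_a^2+\|\bvp'\|_a^2+\tau^{\mu/2}\big).
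\end{multline}

\smallskip\noindent\textbf{Step 2. The weak limit.}
Suppose that the lemma fails along a sequence of solutions and scales $\tau_n$ with $\delta_n\to0$. Set $\vv^n=\zz^{\tau_n}/\delta_n$, and note that $\tau_n^{\mu/2}\le\delta_n^4$. We use \eqref{en} with $\bvp=\mathbf 0$ and $a=1$. It shows that $\vv^n$ is bounded in $L^\infty(J;X_1)$, that $\partial_y\vv^n$ is bounded in $L^2(J;X_1)$, and that the time integral of the sum in \eqref{en} is $O(\delta_n^2)$. Setting $\mathcal C_j=\emptyset$ for $j\ge3$, we deduce from \eqref{compl} that
\begin{equation}\label{van}
\lambda_j/\delta_n\to0\ \text{ in }L^1_{\rm loc}((\R\times J)\setminus\mathcal C_j),\qquad v^n_i\to0\ \text{ in }L^1_{\rm loc}(\mathcal C_i).
\end{equation}
Along a subsequence, $\vv^n(-1)\rightharpoonup\ZZ$ in $X_1$ and $\vv^n\rightharpoonup\vv$. By \eqref{zeq} and \eqref{van}, $\vv$ is the solution of \eqref{lin}.

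\smallskip\noindent\textbf{Step 3. Strong convergence.}
On a compact rectangle disjoint from $\mathcal C_1\cup\mathcal C_2$, the sequence $\partial_t\vv^n$ is bounded in $L^1_tH^{-1}_y$. Hence $\vv^n$ converges strongly in $L^2$ there, by \cite{Si}. On a compact rectangle inside $\mathcal C_i$, the same holds for $\Pi_i\be\vv^n$, because $\Pi_i\PP\ee_i=\mathbf 0$. The map $\yy\mapsto(y_i,\Pi_i\be\yy)$ is injective on $T\Sigma$, so \eqref{van} shows that $\vv^n$ converges in $L^1$ on that rectangle. By interpolation, $\vv^n$ is bounded in $L^4_{\rm loc}(\R\times J)$, and its tails in $X_2$ are controlled by the bound in $X_1$. Therefore $\vv^n\to\vv$ in $L^2(J;X_2)$.

Let now $t_1=-1/4$, and let $\bvp$ be admissible at time $t_1$. For small $s>0$ and large $n$, we can use \eqref{en} in $[t_1-s,t_1]$ with $\delta_n\bvp$ in place of $\bvp$ and $a=2$. Applying Gronwall's lemma and averaging over the initial time, we find
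\[
\limsup_n\|\vv^n(t_1)-\bvp\|_2^2\le\frac Cs\int_{t_1-s}^{t_1}\|\vv(t)-\bvp\|_2^2\,dt+Cs\|\bvp'\|_2^2.
\]
We let $s\to0$ and then $\bvp\to\vv(t_1)$ in $X_2$. This gives $\vv^n(t_1)\to\vv(t_1)$ in $X_2$. By \eqref{step}, $\ZZ(\tau_n/4)/\delta_n\to\mathcal M\ZZ$ in $X_1$. Since $\mathcal M$ is compact, $\mathcal M\ZZ(\tau_n)/\delta_n$ has the same limit. This is a contradiction.
\end{proof}

\subsection{Choice of the initial datum and conclusion}

We use a topological selection argument of the kind familiar from blow-up constructions \cite{BK,MeZ}.

Since $\mathcal M$ is compact, there is $\rho\in(4^{-\mu/8},1)$ which is not the modulus of a spectral value. We split $X_1=X_u\oplus X_s$ into the invariant subspaces corresponding to moduli larger and smaller than $\rho$. Let $\pi$ be the projector onto the finite-dimensional space $X_u$. There are $\vartheta>0$ and an equivalent norm with $|\ZZ|_*=\max\{|\pi\ZZ|_*,|\ZZ-\pi\ZZ|_*\}$ such that
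\begin{equation}\label{hyp}
|\mathcal M\ZZ|_*\ge(\rho+2\vartheta)|\ZZ|_*\ \text{ in }X_u,\qquad|\mathcal M\ZZ|_*\le(\rho-\vartheta)|\ZZ|_*\ \text{ in }X_s.
\end{equation}
We have $X_u=\mathcal MX_u\subset X^0$, and the functions which are admissible at $t=-1$ are dense in $X^0$. So there is a linear map $E_0$ from $X_u$ into these functions which is as close to the inclusion as we wish. Then $E=E_0(\pi E_0)^{-1}$ satisfies $\pi E\mathbf a=\mathbf a$ and $|E\mathbf a-\mathbf a|_*\le\frac12|\mathbf a|_*$.

Set $\tau_n=4^{-n}T$, $\delta_n=\rho^nT^{\mu/8}$ and $\mathbf c=(1/N,\dots,1/N)$. Writing $s=|x|-1$, we consider the data
\[
\uu_0=(1-T^2)\big[\zeta(s)(\uu^*+\mathcal U(s,-T))+(1-\zeta(s))\mathbf c\big]+T^2\mathbf c+T^{1-\mu}\bvp(s/\sqrt T),
\]
with $\bvp$ in the range of $E$. For small $T$ we have $\ZZ(T)=\ZZ^0+\bvp$, where $\ZZ^0$ does not depend on $\bvp$ and $\|\ZZ^0\|_1\le CT$. For $\mathbf a\in X_u$ with $|\mathbf a|_*\le\delta_0$, we choose $\bvp=E(\mathbf a-\pi\ZZ^0)$. Then $\pi\ZZ(T)=\mathbf a$ and $|\ZZ(T)|_*\le\delta_0$.

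The function $\bvp$ is small in a fixed finite-dimensional space of admissible functions. Hence, for small $T$, we have $\uu_0\in\mathcal K$ and $\uu_0\ge T^2/N$. Moreover, $\uu_0=\mathbf c$ for $|s|\ge1/2$, so that $\uu_0$ is regular and $\overline\uu_0\ge c$. Since $\mu<1/4$ and $|\partial_y^2\mathcal U|\le C|y|^{-2\mu}$, we have $\|\uu_0\|_{H^2}\le C$. By \eqref{mild}, $\|\bphi(\uu_0)\|\le CT^{-\mu/2}$.

The solution with $\uu(-T)=\uu_0$ is radial by uniqueness. By \eqref{energy} and Theorem~\ref{T1}, it satisfies \eqref{ctrl} with $C_0$ independent of $T$ and $\mathbf a$. By \eqref{diff}, each $\ZZ_n:=\ZZ(\tau_n)$ depends continuously on $\mathbf a$. As $\tau_n^{\mu/8}\le\delta_n\le T^{\mu/8}$, Lemma~\ref{linear} shows that, for small $T$ and all $n$,
\begin{equation}\label{rec}
|\ZZ_n|_*\le\delta_n\quad\Longrightarrow\quad|\ZZ_{n+1}-\mathcal M\ZZ_n|_*\le\vartheta\delta_n.
\end{equation}
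In this case, \eqref{hyp} gives $|\ZZ_{n+1}-\pi\ZZ_{n+1}|_*\le\delta_{n+1}$.

We claim that some $\mathbf a$ gives $|\ZZ_n|_*\le\delta_n$ for all $n$. This is clear if $X_u=\{\mathbf 0\}$. Otherwise, let
\[
g_n(\mathbf a)=\pi\ZZ_n/\delta_n,\qquad O_n=\{\mathbf a:\ |g_j(\mathbf a)|_*<1\text{ for }0\le j\le n\}.
\]
By induction on $j$, in $\overline O_n$ we have $|\ZZ_j|_*\le\delta_j$ and $|\rho g_{j+1}-\mathcal Mg_j|_*\le\vartheta$ for $j\le n$. By \eqref{hyp}, $|g_j|_*=1$ implies $|g_{j+1}|_*>1$ there. Hence $|g_n|_*=1$ on $\partial O_n$. Excision and homotopy invariance now give
\[
\deg(g_{n+1},O_{n+1},0)=\deg(g_{n+1},O_n,0)=\deg(\mathcal Mg_n,O_n,0)=\pm\deg(g_n,O_n,0).
\]
Since $g_0(\mathbf a)=\mathbf a/\delta_0$, none of these degrees vanishes. The nested compact sets $\overline O_n$ are therefore nonempty, and any point of their intersection proves the claim.

For this choice of $\mathbf a$, the sequence $\ZZ_n$ is bounded in $X_1$. Hence
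\[
\int_{-1}^1|\uu(1+\sqrt{\tau_n}\,y,-\tau_n)-\uu^*|^2\,dy\le C\tau_n^{2-2\mu}\to0.
\]
By Theorem~\ref{T1}, $\uu$ is continuous near $t=0$. We conclude that $\uu=\uu^*$ on the sphere $|x|=1$ at $t=0$, which is time $T$ in the original variables. Since $u_1^*=u_2^*=0$, Theorem~\ref{T4} is proved. \qed

\end{document}
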